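\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\zz{{\bf Z}}
\def\ff{{\bf F}}
\def\qq{{\bf Q}}
\def\rr{{\bf R}}
\def\cc{{\bf C}}
\def\calg{\mathcal{G}}
\newcommand\Disc{\operatorname{Disc}}
\newcommand\Tr{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Algebraic concordance order]{A Short Proof of Livingston's Theorem on Algebraic Concordance Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The algebraic concordance order of a knot is $1$, $2$, $4$ or infinite. Levine's invariants~\cite{le1,le2} determine which, but they involve every prime. Morita~\cite{mo} showed that finitely many primes suffice to recognize order $4$. Livingston~\cite{li} shortened Morita's list, gave a list for order $2$, and computed the orders of the prime knots through $12$ crossings.

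Here both lists are derived from a single lemma: over the $p$--adic integers, a Seifert matrix $V$ with $\det(V+V^t)$ a unit is determined up to congruence by $(V-V^t)^{-1}V$. The lemma amounts to finding a point on a conic. It applies to the prime $2$ as it does to the others, and it yields a smaller list for order $2$. We also show that one clause of the theorem announced in the introduction of~\cite{li} is false without a hypothesis that appears in the body of that paper.

\vskip.1in
\noindent{\bf Background and Summary of Results}

Let $\calg^\zz$ be the concordance group of integral Seifert matrices, and let $\calg_\ff$ be the Witt group of isometric structures over a field $\ff$. Levine embedded $\calg^\zz$ in $\calg_\qq$ and proved the following.

\vskip.1in
\noindent{\bf Local--Global Principle.} {\it An element of $\calg_\qq$ that vanishes in $\calg_\rr$ and in every $\calg_{\qq_p}$ is zero.}
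\vskip.1in

Let $\Delta_V(t)=\det(V-tV^t)$, let $\bar\Delta_V$ be the product of its distinct irreducible factors in $\zz[t]$, and let $D=\Disc(\bar\Delta_V)$. Here $\Disc\big(a\prod_{i=1}^d(t-\alpha_i)\big)=a^{2d-2}\prod_{i<j}(\alpha_i-\alpha_j)^2$. A polynomial in $t$ is \emph{symmetric} if its roots are permuted by $t\mapsto t^{-1}$.

\vskip.1in
\noindent{\bf Main Theorem.} {\it Let $V$ be a nonsingular integral Seifert matrix, with class $[V]\in\calg^\zz$.
\begin{enumerate}
\item $[V]$ has infinite order exactly when its image in $\calg_\rr$ is nonzero. Otherwise $4[V]=0$.
\item If $[V]$ has finite order, that order is $4$ exactly when $[V]$ has order $4$ in $\calg_{\qq_p}$ for some prime $p\equiv3\pmod4$ dividing $\Delta_V(-1)$.
\item If $[V]$ has order $2$, then either $\Delta_V$ has a symmetric irreducible factor of odd exponent, or $[V]$ has order $2$ in $\calg_{\qq_p}$ for some prime $p$ dividing $D$.
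\end{enumerate}}
\vskip.1in

Parts (1) and (2) are as in~\cite{li}. The two alternatives in (3) are the two cases of~\cite[Section 4]{li}, with $2\det(V)D$ replaced by $D$. In the first of them the class is nonzero by inspection of $\Delta_V$, and no prime need be tested. The introduction of~\cite{li} omits that alternative, asserting that every class of order $2$ is detected at a prime dividing $2\det(V)D$. Theorem~\ref{example} is a counterexample to this assertion. Theorem~\ref{bound} supplies a finite list of primes that does detect every class of order $2$.

The argument in~\cite{li} uses the primary decomposition of $\calg_\ff$, the classification of isometric structures over local fields, and the structure of the Witt groups $W(\qq_p)$. It also needs a separate computation in $W(\qq_2)$ and the residue sequence for $W(\zz_p)$. None of these is used here. Beyond the definitions, our proof needs Hensel's lemma and the Local--Global Principle. To make the account self-contained, we deduce the latter from the Hasse--Minkowski theorem in an appendix.

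The ingredients have a history. The endomorphism $(V-V^t)^{-1}V$ and the passage to anisotropic representatives are standard in the work of Kervaire~\cite{ke} and Stoltzfus~\cite{st}. As noted in~\cite{li}, the results there can also be reached through Stoltzfus's classification of $\calg^\zz$, and we expect the same of our smaller list. Lemma~\ref{key} is a version of the classical fact that units are norms from unramified extensions; for its role in the theory of hermitian forms see~\cite{jac,qss}. What we add is the observation that this one fact, applied to the Seifert matrix itself, makes classification unnecessary.

\vskip.1in
\noindent{\bf Outline} Section 1 sets up the algebra. Sections 2, 3 and 4 treat infinite order, order $4$ and order $2$, and together prove the Main Theorem. Section 5, which is not part of that proof, gives the counterexample and the unconditional list of primes. Appendix A proves the Local--Global Principle.

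\section{Review of the Algebraic Concordance Group}

A \emph{Seifert matrix} over $\zz$ or $\zz_p$ is a square matrix $V$ for which $S=V-V^t$ is invertible over that ring. Set $Q=V+V^t$ and $A=A_V=S^{-1}V$. For invertible $P$, direct calculation gives
\begin{equation}\label{basic}
V=SA,\quad Q=S(2A-1),\quad A^tS=S(1-A),\quad A_{P^tVP}=P^{-1}AP .
\end{equation}
Over $\zz$ we have $\det S=1$, so
\begin{equation}\label{alex}
\Delta_V(t)=\det\big(A+t(1-A)\big).
\end{equation}
The integer $\Delta_V(-1)=\det Q$ is odd, since $Q\equiv S \pmod 2$.

Let $\ff$ be a field of characteristic $0$. An element of $\calg_\ff$ is represented by a space $M$ with a nondegenerate symmetric form $Q$ and an isometry $T$ having no eigenvalue $\pm1$. Addition is orthogonal sum, and negation changes the sign of the form. A structure represents zero exactly when it has an invariant subspace $L$ with $L=L^\perp$. A nonsingular Seifert matrix $V$ determines the structure $(\ff^n,V+V^t,V^{-1}V^t)$. For all this see~\cite{le2}.

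We record a structure instead as $(M,S,A)$, where $A=(1-T)^{-1}$ and $Q(v,w)=S(v,(2A-1)w)$. For a Seifert matrix this agrees with the notation above. The form $S$ is nondegenerate and alternating, and the adjoint of $A$ for either form is $A^*=1-A$. The maps $A$ and $T$ have the same invariant subspaces. Since $2A-1$ is invertible, such a subspace has the same orthogonal complement for $S$ as for $Q$.

The formula $V=SA$ shows that a half-dimensional subspace is invariant and self-orthogonal exactly when $V$ vanishes on it. Intersecting such a subspace with $\zz^n$ shows that $\calg^\zz\to\calg_\qq$ is injective.

For a polynomial $u$, put $u^*(x)=u(1-x)$, so that $u(A)^*=u^*(A)$. Let $f$ be the characteristic polynomial of $A$, and $\bar f$ the product of its distinct monic irreducible factors. As $A$ and $A^*$ have the same eigenvalues, $f^*=f$ and $\bar f^*=\pm\bar f$.

A subspace $L$ is \emph{isotropic} if $L\subset L^\perp$. A structure is \emph{anisotropic} if it has no nonzero invariant isotropic subspace. An anisotropic structure with $M\ne0$ represents a nonzero class.

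\begin{lemma}\label{reduce}
Every structure $(M,S,A)$ is equivalent to an anisotropic structure $(M_0,S_0,A_0)$. The characteristic polynomial $f_0$ of $A_0$ satisfies $f=\pm f_0uu^*$ for some monic $u\in\ff[x]$, and $\bar f(A_0)=0$. If $\ff=\qq$ and the first structure comes from an integral Seifert matrix, so does the second.
\end{lemma}

\begin{proof}
Take a maximal invariant isotropic subspace $L$. Then $M_0=L^\perp/L$ is anisotropic. It is equivalent to $M$ because $\{(v,v+L):v\in L^\perp\}$ is an invariant self-orthogonal subspace of $M\oplus-M_0$. Let $u$ be the characteristic polynomial of $A$ on $L$. The quotient $M/L^\perp$ is dual to $L$, with $A$ dual to $1-A$, so $f=\pm f_0uu^*$.

The map $\bar f(A_0)$ is nilpotent. If it were nonzero, its last nonzero power $X$ would satisfy $X^*X=\pm X^2=0$. The image of $X$ would then be nonzero, invariant and isotropic, which is impossible.

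In the integral case $L\cap\zz^n$ is a summand of $\zz^n$. Hence $S_0$ is unimodular on the $A_0$--invariant lattice $(L^\perp\cap\zz^n)/(L\cap\zz^n)$. In a basis of this lattice, $V_0=S_0A_0$ is integral and $V_0-V_0^t=S_0$.
\end{proof}

\section{Elements of infinite order}

The following is due to Levine~\cite{le2} and Milnor~\cite{mi}. It shows that a class with nonzero image in $\calg_\rr$ has infinite order. The converse is proved in the next section.

\begin{theorem}\label{real}
The group $\calg_\rr$ is torsion free.
\end{theorem}

\begin{proof}
Given a real structure, consider the hermitian form $h(v,w)=iS(v,\bar w)$ on $M\otimes\cc$. The complexification of a nonzero invariant isotropic subspace contains an eigenvector $v$ of $A$ with $h(v,v)=0$. Conversely, the real and imaginary parts of such an eigenvector span an invariant isotropic subspace. So the structure is anisotropic exactly when $h$ is definite on each eigenspace of $A$. This condition passes from $M$ to $M\oplus\dots\oplus M$. By Lemma~\ref{reduce}, every positive multiple of a nonzero class is therefore nonzero.
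\end{proof}

\section{Classes of order 4}

\begin{theorem}\label{four}
Let $V$ be a nonsingular integral Seifert matrix and $p$ a prime. In $\calg_{\qq_p}$ we have $4[V]=0$, and $2[V]=0$ unless $p\equiv3\pmod4$ and $p$ divides $\Delta_V(-1)$.
\end{theorem}

This theorem and the main result of the next section both rest on the following lemma.

\begin{lemma}\label{key}
Let $V$ and $W$ be Seifert matrices over $\zz_p$ with $A_V=A_W$. If $\det(V+V^t)$ is a unit, then $W=U^tVU$ for some $U$ invertible over $\zz_p$.
\end{lemma}

\begin{proof}
Write $A=A_V$, $S=V-V^t$, and $Z^*=S^{-1}Z^tS$ for any matrix $Z$. Define the invertible matrix $C$ by $W-W^t=SC$, so that $W=SCA$. Since $SC$ is skew-symmetric, $C^*=C$. Applying \eqref{basic} to $V$ and to $W$ gives $S(1-A)C=A^tSC=SC(1-A)$, so $C$ commutes with $A$.

Put $N=A(1-A)$ and $R=\zz_p[N,C]$. This is a commutative ring of self-adjoint matrices, all commuting with $A$. For $X,Y\in R$ and $U=X+YA$ we have $U^tVU=S\,U^*U\,A$ and $U^*U=X^2+XY+NY^2$. It therefore suffices to solve
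\begin{equation}\label{conic}
X^2+XY+NY^2=C
\end{equation}
in $R$; the matrix $U$ is then invertible because $C$ is.

Both $C$ and $1-4N=(S^{-1}Q)^2$ have unit determinant, so by Cayley--Hamilton they are units of $R$. Being finite over $\zz_p$, the ring $R$ is a product of complete local rings with finite residue fields. We solve \eqref{conic} in each factor, beginning with its residue field $k$.

If $p=2$, take $Y=0$ and $X=\sqrt C$. If $p$ is odd, the equation reads
$$(2X+Y)^2=4C+(1-4N)Y^2 .$$
As $2X+Y$ and $Y$ range independently over $k$, each side takes $(|k|+1)/2$ values, so the two sides have a value in common.

The partial derivatives $2X+Y$ and $X+2NY$ form a linear system of determinant $4N-1\ne0$. They vanish together only at $X=Y=0$, which is not a solution. Hensel's lemma now lifts the solution from $k$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{four})]
Suppose $p$ does not divide $\Delta_V(-1)$; this includes $p=2$. Since $A_{-V}=A_V$, Lemma~\ref{key} shows that $V$ is congruent to $-V$, so $2[V]=0$. If $p\equiv1\pmod4$, the scalar $\sqrt{-1}\in\zz_p$ provides such a congruence.

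For any odd $p$, the same counting and lifting argument solves $a^2+b^2=-1$ in $\zz_p$. The block matrix $\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$ then takes $V\oplus V$ to $-(V\oplus V)$, so $4[V]=0$.
\end{proof}

\begin{proof}[Proof (Main Theorem, parts (1) and (2))]
If $[V]\neq 0$ in $\calg_\rr$, it has infinite order by Theorem~\ref{real}. Otherwise $4[V]$ vanishes over every completion of $\qq$, so $4[V]=0$ by the Local--Global Principle. In that case, by the same principle, $2[V]\ne0$ exactly when $2[V]\ne0$ in some $\calg_{\qq_p}$. By Theorem~\ref{four}, such a prime is $3$ modulo $4$ and divides $\Delta_V(-1)$, and $[V]$ has order $4$ there.
\end{proof}

\section{Classes of order 2}

Let $V$ be a nonsingular integral Seifert matrix. We call $f$ a \emph{norm over $\ff$} if $f=\pm uu^*$ for some monic $u\in\ff[x]$. Since $f^*=f$, this holds exactly when each irreducible $g\in\ff[x]$ with $g^*=\pm g$ has even exponent in $f$.

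By \eqref{alex}, the map $\lambda\mapsto\lambda/(\lambda-1)$ takes the roots of $f$ to those of $\Delta_V$, with multiplicities. It turns $\lambda\mapsto1-\lambda$ into $t\mapsto t^{-1}$. So $f$ is a norm over $\ff$ exactly when all symmetric irreducible factors of $\Delta_V$ over $\ff$ have even exponent.

\subsection{The odd exponent case}\label{odd}
If $[V]=0$ in $\calg_\ff$, then $M_0=0$ in Lemma~\ref{reduce}, so $f$ is a norm over $\ff$. This is the Fox--Milnor condition. Thus a symmetric irreducible factor of odd exponent forces $[V]\ne0$.

\subsection{The even exponent case}
At primes not dividing $D$ the converse holds.

\begin{theorem}\label{two}
If $p$ does not divide $D$ and $f$ is a norm over $\qq_p$, then $[V]=0$ in $\calg_{\qq_p}$.
\end{theorem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_d$ be the distinct eigenvalues of $A$. They are algebraic integers. The polynomial $\prod_i(\lambda_i+t(1-\lambda_i))$ is integral, takes the value $1$ at $t=1$, and has the roots of $\Delta_V$ as simple roots. It is therefore $\pm\bar\Delta_V$, and
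$$D=\prod_{i<j}\big((1-\lambda_i)\lambda_j-(1-\lambda_j)\lambda_i\big)^2=\prod_{i<j}(\lambda_j-\lambda_i)^2=\Disc(\bar f).$$
In particular $2\lambda_i-1=\lambda_i-(1-\lambda_i)$, a difference of two distinct eigenvalues, divides $D$. (Compare \cite[Lemma 4.2]{li} and \cite[Section 3.4.3]{co}.)

Apply Lemma~\ref{reduce} over $\qq$ to obtain an integral Seifert matrix $V_0$ in the same class, with $\bar f(A_0)=0$. The integer $\det(V_0+V_0^t)=\det(2A_0-1)$ divides a power of $D$, so it is prime to $p$. Passing from $f$ to $f_0$ preserves the parity of the exponent of each $g$ with $g^*=\pm g$. Hence $f_0=\pm uu^*$ with $u$ monic, and $u\in\zz_p[x]$ by Gauss's lemma.

Let $B$ be the block sum of the companion matrices of the irreducible factors of $u$, repeated according to multiplicity. Set
$$W=\begin{pmatrix}0&B^t-1\\ B&0\end{pmatrix},\quad\text{so that}\quad
W-W^t=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
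A_W=\begin{pmatrix}B&0\\0&1-B^t\end{pmatrix}.$$
Both $A_W$ and $A_0$ have characteristic polynomial $f_0$ and are annihilated by $\bar f$.

We claim they are conjugate over $\zz_p$. As $\bar f$ is squarefree modulo $p$, Hensel's lemma gives $\bar f=\prod h_j$, with the $h_j$ monic and with distinct irreducible reductions. So $\zz_p[x]/(\bar f)$ is the product of the discrete valuation rings $\zz_p[x]/(h_j)$, each with uniformizer $p$. A module over this product that is free of finite rank over $\zz_p$ is a sum of free modules over the factors. Their ranks are the exponents of the $h_j$ in the characteristic polynomial of $x$. The claim follows.

Choose $P$ invertible over $\zz_p$ with $P^{-1}A_WP=A_0$. By \eqref{basic} and Lemma~\ref{key}, $V_0$ is congruent to $P^tWP$. Since $W$ vanishes on a half-dimensional subspace, so does $V_0$ over $\qq_p$.
\end{proof}

\begin{proof}[Proof (Main Theorem, part (3))]
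Suppose $[V]$ has order $2$ and every symmetric irreducible factor of $\Delta_V$ has even exponent. Then $f$ is a norm over $\qq$, hence over every $\qq_p$. By Theorems~\ref{real} and~\ref{two}, $[V]$ vanishes over $\rr$ and over $\qq_p$ for all $p$ not dividing $D$. By the Local--Global Principle it is nonzero, and so of order $2$, at some $p$ dividing $D$.
\end{proof}

\section{Detecting classes with a factor of odd exponent}

The first alternative in part (3) cannot be dropped, even if the primes dividing $2\det(V)$ are allowed.

\begin{theorem}\label{example}
The Seifert matrix
$$V=\begin{pmatrix}-1&1&-1&1\\0&10&0&10\\-1&0&-1&1\\1&10&0&10\end{pmatrix}$$
has order $2$ in $\calg^\zz$, but vanishes in $\calg_{\qq_p}$ for every $p$ dividing $2\det(V)D$.
\end{theorem}

\begin{proof}
One computes $\det V=-10$ and $\Delta_V=-10t^4+21t^2-10$. The eigenvalues of $A$ are the four numbers $\frac12(1\pm\sqrt{41}\pm\sqrt{40})$. Thus $f$ is irreducible over $\qq$ and $D=40^2\cdot41^2$. The primes in question are $2$, $5$ and $41$.

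Suppose $\ff$ contains $\sqrt{41}$ or $\sqrt{40}$. Grouping the eigenvalues by the sign of that radical gives $f=uu^*$ with $u\in\ff[x]$ quadratic. The image of $u(A)$ is invariant and two-dimensional, and it is isotropic because $u(A)^*u(A)=0$. So $[V]=0$ in $\calg_\ff$.

This applies to $\rr$. It applies to $\qq_2$ and $\qq_5$ because $41\equiv1\pmod{40}$, and to $\qq_{41}$ because $40\equiv9^2\pmod{41}$. Since $\Delta_V(-1)=1$, parts (1) and (2) give $2[V]=0$. Finally, $[V]\ne0$ because $f$ is irreducible and so is not a norm over $\qq$.
\end{proof}

A longer list of primes detects every class of order $2$. For this supplement we use two further classical facts about a number field $K$ of discriminant $d_K$; see~\cite{ne}. First, by Minkowski's bound, the class group is generated by primes of norm at most $|d_K|^{1/2}$. Second, if $E/K$ is quadratic and unramified at all finite and infinite places, then the Artin map is a surjection from the class group onto $\operatorname{Gal}(E/K)$.

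\begin{theorem}\label{bound}
If $[V]$ has order $2$, then it has order $2$ in $\calg_{\qq_p}$ for some prime $p$ that divides $D$ or satisfies $p^4\le|D|$.
\end{theorem}

\begin{proof}
By part (3), we may assume that $f$ has a monic irreducible factor $g=\pm g^*$ of odd exponent. Let $E=\qq[x]/(g)$, and let $K$ be the fixed field of $x\mapsto1-x$. Then $[E:K]=2$ and $d_E$ divides $D$.

Suppose a place of $K$ does not split in $E$, and let $\ff$ be the completion of $\qq$ below it. The place of $E$ above it corresponds to an irreducible factor $g_1=\pm g_1^*$ of $g$ over $\ff$. This factor has odd exponent in $f$, so $[V]\ne0$ in $\calg_\ff$ by Section~\ref{odd}.

By Theorem~\ref{real}, it follows that all infinite places split. If a finite place ramifies, the prime below it divides $D$ and we are done. Otherwise $|d_E|=d_K^2$, and the two facts above give an inert prime of norm at most $|d_K|^{1/2}\le|D|^{1/4}$. Take $p$ to be the rational prime below it.
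\end{proof}

\appendix
\section{Background: the Local--Global Principle}

We prove Levine's principle~\cite[Proposition 17]{le2} by the standard trace construction; compare~\cite{ja,mi}. We use the Hasse--Minkowski theorem~\cite[66:1]{om}: a quadratic form over a number field with a nontrivial zero over every completion has a nontrivial zero over the field.

Represent a nonzero class of $\calg_\qq$ by an anisotropic structure $(M,S,A)$ as in Lemma~\ref{reduce}, and put $N=A(1-A)$. Since $A$ is annihilated by a squarefree polynomial, $\qq[N]$ is a product of number fields. Its elements are self-adjoint. Choose a factor $K$, and define a symmetric $K$--bilinear form $b$ on the nonzero space $KM$ by
$$\Tr_{K/\qq}\big(c\,b(v,w)\big)=Q(cv,w)\qquad\text{for all }c\in K .$$

Suppose $b(v,v)=0$, so that $Q(cv,v)=0$ for all $c\in\qq[N]$. A polynomial fixed by $x\mapsto1-x$ is a polynomial in $x(1-x)$. Hence for $X,Y\in\qq[A]$,
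$$2Q(Xv,Yv)=Q\big((X^*Y+Y^*X)v,v\big)=0 .$$
Thus $\qq[A]v$ is invariant and isotropic, and $v=0$. By Hasse--Minkowski, $b$ has no nontrivial zero over some completion $K_\nu$.

Let $\ff$ be the completion of $\qq$ below $\nu$, and put $M_\ff=M\otimes\ff$. Then $K_\nu$ is a factor of $\ff[N]$, with a self-adjoint identity element $e$, and $eM_\ff=KM\otimes_KK_\nu\ne0$.

Suppose $M_\ff$ has an invariant subspace $L=L^\perp$. For $v\in eL$ and $c\in K_\nu$ we have $\Tr_{K_\nu/\ff}(c\,b(v,v))=Q(cv,v)=0$. So $b(v,v)=0$, and $v=0$. Thus $eL=0$, which gives $eM_\ff\subset L^\perp=L$. But then $eM_\ff\subset eL=0$, a contradiction. The class is therefore nonzero in $\calg_\ff$. \qed

\end{document}
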